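\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\EE{\mathcal E}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The higher rank SHGH conjecture]{A note on the higher rank SHGH conjecture for blow-ups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
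We disprove the higher rank analogue of the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture proposed by Coskun and Huizenga. On the blow-up of $\P^2$ at $k\geq 10$ very general points, and in every rank at least $2$, we construct non-empty moduli spaces $M_H(v)$ with $c_1(v)$ ample and $\chi(v)=0$ in which every sheaf has a section. We also show that for $k\leq 9$ the conjecture holds for all large multiples of $v$. Finally, assuming SHGH, we determine the exact bound on the discriminant above which this remains true for $k\geq10$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The cohomology of a general stable bundle on a curve is determined by its Euler characteristic. On a surface this is no longer so, and computing the cohomology of the general sheaf is the first problem of higher rank Brill--Noether theory; see \cite{CHN} for a survey. The basic case is that of a Chern character $v$ with $\chi(v)=0$. One says that the moduli space $M_H(v)$ of Gieseker-semistable sheaves satisfies \emph{weak Brill--Noether} if it contains a sheaf with no cohomology at all. This property is what makes theta divisors exist, and it underlies the study of effective cones of moduli spaces and of strange duality.

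On $\P^2$, weak Brill--Noether holds in every rank at least $2$ by a theorem of L. G\"ottsche and A. Hirschowitz \cite{GH}. I. Coskun and J. Huizenga settled the case of Hirzebruch surfaces in \cite{CH18,CH20}. They also considered the blow-up $X$ of $\P^2$ at $k$ points.\footnote{All varieties are over $\C$.} Let $L$ be the class of a line, $E_1,\dots,E_k$ the exceptional curves, $K$ the canonical class and $F=L-E_1$. We call an ample class $H$ \emph{admissible} if $H.(K+F)<0$. For such $H$, C. Walter \cite{Wal} showed that $M_H(v)$ is irreducible whenever it is non-empty.

For very general points, the SHGH conjecture predicts that unexpected sections of line bundles on $X$ are always caused by $(-1)$-curves. In particular, a nef line bundle should have at most one nonzero cohomology group. Coskun and Huizenga proposed the following analogue in higher rank.

\begin{Con}[{\cite[Conjecture 1.7]{CH18}}]\label{conj}
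Let $X$ be a general blow-up of $\P^2$, $H$ an admissible polarization, and $v$ the Chern character of an $H$-semistable sheaf with $\chi(v)=0$. If $c_1(v)$ is nef, then $M_H(v)$ satisfies weak Brill--Noether.
\end{Con}

They proved this for $k\leq5$ \cite[Theorem 1.6]{CH18}, and for any $k$ when a line bundle obtained by rounding $c_1(v)/\rk(v)$ has no higher cohomology \cite[Theorem 1.5]{CH18}. D. Levine and S. Zhang \cite{LZ} then computed the cohomology of the general sheaf for $k\le 5$. More recently, T. Goller and Y. Lin \cite[Proposition 2.5]{GL} obtained a vanishing result on arbitrary rational surfaces when $c_1(v)$ is the class of a smooth curve. To our knowledge the conjecture has remained open.

In this paper we show that it is false for every $k\geq 10$, and we find a substitute for it.

\subsection{Summary of Main Results}
Our main result is unconditional: it does not depend on SHGH or on Nagata's conjecture.

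\begin{Thm}\label{main}
Let $X$ be the blow-up of $\P^2$ at $k\geq10$ very general points. Let $r\geq2$ and $j\geq1$ be integers with $j(j+1)/2<r$. Then there are an admissible polarization $H$ and infinitely many Chern characters $v$ of rank $r$, with $\chi(v)=0$ and $c_1(v)$ ample, such that:
\begin{enumerate}
\item $M_H(v)$ contains a $\mu_H$-stable vector bundle;
\item for all $N\geq1$, every $H$-semistable sheaf $E$ of class $Nv$ has $h^0(E)=h^1(E)\geq Nj$.
\end{enumerate}
In particular, Conjecture \ref{conj} fails in every rank $r\geq2$ for every $k\geq 10$.
\end{Thm}

In Section 5 we use the Serre correspondence to produce a stable bundle $V$ with $\chi(V)=j$ whose determinant is orthogonal to the cubic through nine of the points. In Section 4 we use this isotropic class to find effective divisors $D$ with $\chi(V(D))=0$. The ampleness of $c_1(V(D))$ comes from a criterion proved in Section 3, and the pieces are assembled in Section 6.

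It is natural to ask what should replace the nefness of $c_1(v)$. Write $\nu=c_1/\rk$ and $\Delta=\nu^2/2-\ch_2/\rk$ for the total slope and the discriminant. In Section 7 we prove the following result, in which $\PP_F(v)$ is the stack of $F$-prioritary sheaves. No generality is required of the surface.

\begin{Thm}\label{vanishing}
Let $X$ be a smooth projective rational surface with a birational ruling of fibre class $F$. Let $v$ be a Chern character of positive rank with $\PP_F(v)\neq\varnothing$ and $\chi(v)\leq0$. If $\nu(v)-K/2$ is nef and big, then for all $N\gg0$ the general $E\in\PP_F(Nv)$ has $H^0(E)=H^2(E)=0$.
\end{Thm}

In Section 8 we deduce where the conjecture stops being true for large multiples.

\begin{Thm}\label{threshold}
Let $X$ be the blow-up of $\P^2$ at $k\geq1$ very general points. Let $H$ be admissible, and let $v$ have positive rank, with $\chi(v)=0$, $c_1(v)$ nef and $M_H(v)\neq\varnothing$.
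\begin{enumerate}
\item If $k\leq9$, then $M_H(Nv)$ satisfies weak Brill--Noether for all $N\gg0$.
\item If $k\geq10$ and $\Delta(v)>\frac{k-1}8$, the same holds provided that every integral curve of negative square on $X$ is a $(-1)$-curve, as SHGH predicts.
\item The bound in \textup{(b)} is optimal. For every $k\geq10$ and every even $r\geq4$, one can choose $H$ and $v$ as above with $\rk(v)=r$, $c_1(v)$ ample and
\[\Delta(v)=\frac{k-1}8-\frac1r-\frac1{r^2},\]
such that no $M_H(Nv)$ satisfies weak Brill--Noether.
\end{enumerate}
\end{Thm}

Parts (a) and (c) are unconditional. We do not decide whether one can always take $N=1$ in (b), or in (a) when $6\leq k\leq 9$.

\section{Review: Sheaves on rational surfaces}
In this section $X$ is a smooth projective rational surface. Our reference for stability is \cite{HL}.

\subsection*{Riemann--Roch}
For a $\Q$-divisor $A$ we write $\ch^A=e^{-A}\ch$. Thus a sheaf $V$ of positive rank has
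\[\ch_2^A(V)=\rk(V)\left(\tfrac12(\nu(V)-A)^2-\Delta(V)\right).\]
Given a class $v$ of positive rank, put
\begin{equation}\label{At}
A=\nu(v)-\tfrac12K,\qquad t=\Delta(v)+\tfrac18K^2-1.
\end{equation}
Completing the square in the Riemann--Roch formula gives
\begin{equation}\label{RR}
\chi(V,v)=\rk(v)\left(\ch_2^A(V)-t\rk(V)\right),\qquad \chi(v)=\rk(v)\left(\tfrac12A^2-t\right).
\end{equation}
On the blow-up of $\P^2$ at $k$ points, $t=\Delta(v)-\frac{k-1}8$. We will also use that, for a class $u$ and a divisor $D$,
\begin{equation}\label{twist}
\chi(u(D))=\chi(u)+c_1(u).D+\rk(u)\left(\chi(\OO(D))-1\right).
\end{equation}

\subsection*{Slope stability}
For an ample $\Q$-divisor $C$ and a torsion-free sheaf $G$, set $\mu_C(G)=\nu(G).C$. We denote the largest and smallest Harder--Narasimhan slopes by $\mu_C^+(G)$ and $\mu_C^-(G)$. In a flat family of torsion-free sheaves, $\mu_C^+$ and $-\mu_C^-$ are upper semicontinuous. If $G$ is $\mu_C$-semistable, then $\Delta(G)\geq0$ by Bogomolov's inequality \cite[Theorem 3.4.1]{HL}. With the Hodge index theorem this gives, for any $A$,
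\begin{equation}\label{Bog}
\ch_2^A(G)\leq\frac{(\ch_1^A(G).C)^2}{2\rk(G)\,C^2}.
\end{equation}

\subsection*{Prioritary sheaves}
Let $F$ be the fibre class of a morphism $X\to\P^1$ with general fibre $\P^1$, so that $K.F=-2$. A torsion-free sheaf $E$ is \emph{$F$-prioritary} if $\Ext^2(E,E(-F))=0$, or equivalently $\Hom(E,E(K+F))=0$.

\begin{Thm}[{\cite[Proposition 2]{Wal}}]\label{walter}
If $\rk(v)\geq2$, the stack $\PP_F(v)$ of $F$-prioritary sheaves of class $v$ is empty, or else smooth and irreducible.
\end{Thm}

If $H.(K+F)<0$, then the $H$-semistable sheaves form an open substack of $\PP_F(v)$.

Call $E$ \emph{balanced} if its restriction to a general fibre is a sum of line bundles whose degrees differ by at most $1$. A balanced sheaf is prioritary, since $(K+F).F=-2$. Conversely, the deformations of a prioritary sheaf are unobstructed and surject onto those of its restriction to a general fibre. So the general prioritary sheaf is balanced.

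\section{Review: Divisors on blow-ups of the plane}
In Sections 3--6, $X$ is the blow-up of $\P^2$ at $k\geq9$ very general points $p_1,\dots,p_k$. Let
\[\Gamma=3L-E_1-\dots-E_9\]
be the strict transform of the smooth cubic through the first nine points. Then $\Gamma$ is nef, $\Gamma^2=0$ and $K=-\Gamma+\sum_{i\geq10}E_i$. Since the points are very general, the restriction map
\begin{equation}\label{inj}
\langle L,E_1,\dots,E_9\rangle\longrightarrow\Pic(\Gamma)
\end{equation}
is injective. It follows that the only integral curves orthogonal to $\Gamma$ are $\Gamma$ itself and the $E_i$ with $i\geq10$.

Let $W$ be the group generated by the reflections in $L-E_1-E_2-E_3$ and in $E_i-E_{i+1}$ for $1\leq i\leq8$. It is the affine Weyl group of type $E_8$, with null root $\Gamma$. In particular it contains the reflection in $E_1-E_2+n\Gamma$ for every $n\in\Z$ \cite[Proposition 6.3]{Kac}. Each element of $W$ presents $X$ as the blow-up of another very general configuration of points, which gives the following classical fact.

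\begin{Prop}[\cite{Nag}]\label{nagata}
The group $W$ preserves the set of classes of integral curves on $X$.
\end{Prop}

We need an ampleness criterion that applies to classes of positive degree against $K$. Its proof intersects a curve with its image under a symmetry, a trick familiar from the study of Seshadri constants \cite{Sze}.

\begin{Lem}\label{ample}
Let $\nu$ be a $\Q$-divisor with $\nu.\Gamma=1$, $\nu^2>1$ and $\nu.E_i>0$ for $i\geq10$. Then $\nu$ is ample.
\end{Lem}
\begin{proof}
By the Nakai--Moishezon criterion it suffices to show that $\nu.C>0$ for every integral curve $C$. This holds by assumption if $C.\Gamma=0$, so suppose that $e=C.\Gamma>0$.

Choose $n$ so that $\alpha=E_1-E_2+n\Gamma$ satisfies $0<C.\alpha\leq e$. By Proposition \ref{nagata}, the reflected class $C+(C.\alpha)\alpha$ is the class of an integral curve, and this curve is different from $C$. The two curves meet non-negatively, so
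\[C^2\geq-(C.\alpha)^2\geq-e^2.\]
The class $C-e\nu$ is orthogonal to the nonzero isotropic class $\Gamma$, so $(C-e\nu)^2\leq0$ by the Hodge index theorem. Therefore
\begin{equation}\label{degree}
2e\,\nu.C\geq C^2+e^2\nu^2\geq e^2(\nu^2-1)>0,
\end{equation}
as required.
\end{proof}

\section{Choice of Chern classes}
We now look for effective twists that lower the Euler characteristic while making the determinant ample. As in \cite[Section 4]{Nue}, we use that an Euler characteristic varies linearly under twisting by multiples of an isotropic class.

\begin{Prop}\label{twisting}
Let $k\geq10$, and let $u$ be the class of a sheaf of rank $r>0$ with
\[c_1(u)=B=E_2-E_3+\sum_{i\geq10}n_iE_i.\]
For every integer $m\gg0$ there is an effective divisor $D$ with $D.E_{10}=m$ such that $\chi(u(D))=0$ and $c_1(u(D))$ is ample.
\end{Prop}
\begin{proof}
For integers $a$ and $y$, consider
\[D=a\Gamma+E_9+y(E_3-E_4)-m\sum_{i\geq10}E_i.\]
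Then $D.\Gamma=1$ and
\[D^2=2a-1-2y^2-(k-9)m^2,\qquad K.D=(k-9)m-1,\qquad B.D=y+m\sum n_i.\]
We choose
\[y=-\chi(u)-m\sum n_i,\qquad a=y^2+(k-9)\frac{m(m+1)}2.\]
This gives $B.D=-\chi(u)$ and $D^2=K.D$, so that $\chi(\OO(D))=1$. Since $(K-D).L<0$, we have $H^2(\OO(D))=0$, and $D$ is effective. By \eqref{twist}, $\chi(u(D))=0$.

The total slope of $u(D)$ is $\nu=D+B/r$. As $B.\Gamma=0$, we have $\nu.\Gamma=1$. Moreover
\[\nu^2=(k-9)m-1-\frac{2\chi(u)}r+\frac{B^2}{r^2},\qquad \nu.E_i=m-\frac{n_i}r\quad(i\geq10).\]
So Lemma \ref{ample} applies for $m\gg0$.
\end{proof}

\section{Existence results in every rank}
We next construct stable bundles to which Proposition \ref{twisting} applies. Stability will follow from the fact that the determinant has the least possible positive degree, an argument used by Yoshioka on $K3$ surfaces \cite{Yos}.

\begin{Thm}\label{serre}
Let $k\geq10$, $j\geq1$ and $r>j(j+1)/2$. Put
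\[B=E_2-E_3+jE_{10},\qquad H=(k+j)L-jE_3-\sum_{i\neq3}E_i.\]
Then $H$ is admissible, $H.B=1$, and there is a $\mu_H$-stable vector bundle $V$ of rank $r$ with $c_1(V)=B$ and $\chi(V)=j$.
\end{Thm}
\begin{proof}
The class $H=L+j(L-E_3)+\sum_{i\neq3}(L-E_i)$ is base point free and positive on every curve, so it is ample. We compute $H.(K+F)=-(k+j+2)$ and $H.B=1$.

From $B^2=-2-j^2$ and $K.B=-j$ we get
\[\chi(\OO(B))=-\frac{j(j-1)}2,\qquad\chi(\OO(-B))=-\frac{j(j+1)}2.\]
Let $Z\subset X$ consist of $z=r-1-j(j+1)/2\geq0$ distinct points. Then
\[\ext^1(I_Z(B),\OO)\geq-\chi(I_Z(B),\OO)=z-\chi(\OO(-B))=r-1.\]
Since $H^0(\OO(K+B))=0$, the Cayley--Bacharach condition for $Z$ is vacuous, and the general class in $\Ext^1(I_Z(B),\OO)$ defines a locally free extension \cite[Theorem 5.1.1]{HL}. Hence $r-1$ general classes are linearly independent and define an extension
\[0\to\OO^{\oplus (r-1)}\to V\to I_Z(B)\to0\]
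with $V$ locally free. We have $\chi(V)=r-1+\chi(\OO(B))-z=j$.

Suppose $V$ is not $\mu_H$-stable. Then it has a $\mu_H$-stable torsion-free quotient $Q$ of rank less than $r$ and slope at most $1/r$. As degrees are integers, $c_1(Q).H\leq0$. The composite $\OO^{\oplus(r-1)}\to Q$ is nonzero, for otherwise $Q\cong I_Z(B)$ would have degree $1$. But a $\mu_H$-stable sheaf of non-positive degree with a nonzero section is isomorphic to $\OO$. So we obtain a map $V\to\OO$ which is nonzero on $\OO^{\oplus(r-1)}$. This contradicts the linear independence of the extension classes.
\end{proof}

\section{Failure of weak Brill--Noether for $k\geq10$}
Coskun and Huizenga observed in \cite[Section 1]{CH18} that an effective divisor $D$ with $\chi(v(-D))>0$ can obstruct weak Brill--Noether. We use their observation in the following form.

\begin{Lem}\label{obstruction}
Let $H$ be admissible, $u$ a class of positive rank with $c_1(u).H>0$, and $D$ an effective divisor. Every $H$-semistable sheaf $E$ of class $Nu(D)$ has $h^0(E)\geq N\chi(u)$ and $h^2(E)=0$.
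\end{Lem}
\begin{proof}
Both $E(-D)$ and $E$ are semistable of positive slope, whereas $K.H<0$. By Serre duality, $H^2$ vanishes for both. Hence $h^0(E)\geq h^0(E(-D))\geq\chi(E(-D))=N\chi(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $H$ and $V$ from Theorem \ref{serre} and let $u=\ch(V)$. For each $m\gg0$, take $D$ from Proposition \ref{twisting} and set $v=u(D)$. These classes are distinct, and they have $\chi(v)=0$ and $c_1(v)$ ample. The bundle $V(D)$ is $\mu_H$-stable, which proves (a). Part (b) follows from Lemma \ref{obstruction}.
\end{proof}

\begin{Ex}
Write $(d;m_1,\dots,m_{10})$ for $dL-\sum m_iE_i$. For $k=10$, $r=2$ and $j=1$ we have $\nu^2=m-\frac{11}4$, so we may take $m=4$. Then $H=(11;1,\dots,1)$ and
\begin{align*}
D&=(105;35,35,40,30,35,35,35,35,34,4),\\
D+B&=(105;35,34,41,30,35,35,35,35,34,3).
\end{align*}
These have Euler characteristics $1$ and $-1$. A non-split extension $0\to\OO(D)\to E\to\OO(D+B)\to0$ is $\mu_H$-stable, with $\chi(E)=0$ and ample determinant of square $5$. Every $H$-semistable sheaf of the same class has a section.
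\end{Ex}

\begin{Rem}
By \eqref{degree}, the minimum of $\nu(v).C$ over all $(-1)$-curves $C$ tends to infinity with $m$. So no fixed lower bound on these degrees can repair the conjecture. Note also that the generality of the points was used only for the ampleness of $c_1(v)$, which is an open condition. Each of our examples therefore persists on a Zariski open set of configurations.
\end{Rem}

\section{Vanishing for $\nu-K/2$ nef and big}
In this section we prove Theorem \ref{vanishing}. If the general sheaf had a section, we would enlarge that section to a subsheaf of bounded rank which deforms with the sheaf, and then compare Euler characteristics. This strategy is adapted from the work of Schofield \cite{Sch} and Crawley-Boevey \cite{CB} on general representations of quivers.

The numerical input is the following lemma, an elementary relative of the Bridgeland stability of line bundles \cite{AB}. Given $A$, we write $d_C(G)=\ch_1^A(G).C$.

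\begin{Lem}\label{ch2}
Let $A$ be a nef and big $\Q$-divisor, $V$ a torsion-free sheaf and $s\colon\OO\to V$ a map. Suppose that for some ample $\Q$-divisor $C$:
\begin{enumerate}
\item[(i)] $d_C(S)\leq0$ for every subsheaf $S\subset V$;
\item[(ii)] $d_C(R)\geq0$ for every torsion-free quotient $R$ of $\coker(s)$.
\end{enumerate}
Then $\ch_2^A(V)\leq A^2/2$.
\end{Lem}
\begin{proof}
We use induction on $\rk(V)$. If $s=0$, then $V$ is zero or $\mu_C$-semistable with $d_C(V)=0$, and $\ch_2^A(V)\leq0$ by \eqref{Bog}. So assume $s\neq0$, and consider the ample classes $C_\tau=(1-\tau)C+\tau A$ for rational $\tau\in[0,1)$.

Suppose first that (i) and (ii) hold for every $C_\tau$. Let $G_i$ be the Harder--Narasimhan factors of $V$ with respect to $C_\tau$, and put $d_i=-d_{C_\tau}(G_i)$. By (i), $d_i\geq0$. By (ii), and because torsion sheaves have non-negative degree, $d_{C_\tau}(\coker s)\geq0$. Hence $\sum d_i\leq-d_{C_\tau}(\OO)=A.C_\tau$. Now \eqref{Bog} gives
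\[\ch_2^A(V)\leq\sum_i\frac{d_i^2}{2C_\tau^2}\leq\frac{(A.C_\tau)^2}{2C_\tau^2},\]
and we conclude by letting $\tau\to1$.

Otherwise (i) or (ii) fails for some $C_{\tau_1}$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the saturated subsheaves $S$ and the quotients $R$ that violate these conditions at $\tau_1$ have only finitely many ranks and first Chern classes. For each of them, $d_{C_\tau}$ is an affine function of $\tau$ with a unique zero, which is rational and lies in $[0,\tau_1)$. Let $\tau_0$ be the smallest of these zeros. A sheaf violating (i) or (ii) at $\tau_0$ would also do so at $\tau_1$, and would have a smaller zero. So after replacing $C$ by $C_{\tau_0}$, both conditions still hold, and equality holds for some nonzero saturated $S$ or some nonzero $R$.

This $S$ or $R$ is $\mu_C$-semistable with $d_C=0$, so it has $\ch_2^A\leq0$ by \eqref{Bog}. Let $V'=V/S$ in the first case and $V'=\ker(V\to R)$ in the second, with the induced map $\OO\to V'$. Since the sheaf removed has $d_C=0$, conditions (i) and (ii) pass to $V'$. By induction, $\ch_2^A(V)\leq\ch_2^A(V')\leq A^2/2$.
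\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Let $r=\rk(v)$ and define $A$ and $t$ by \eqref{At}. They do not change when $v$ is replaced by $Nv$. Since $\chi(v)\leq0$, \eqref{RR} gives $t\geq A^2/2>0$.

Fix a balanced sheaf $E_0\in\PP_F(v)$. The degrees of its summands on a general fibre lie strictly between
\[\nu(v).F-1=(A+K).F\qquad\text{and}\qquad\nu(v).F+1=A.F.\]
Take $C=F+\epsilon H_0$ with $H_0$ ample and $\epsilon>0$ small and rational. Then for some $\eta>0$ the sheaf $E=E_0$ satisfies
\begin{equation}\label{slopes}
\mu_C^+(E)\leq A.C-\eta,\qquad\mu_C^-(E)>(A+K).C.
\end{equation}
Let $N\geq2$. The sheaf $E_0^{\oplus N}$ is balanced. By Theorem \ref{walter} and semicontinuity, the general $E\in\PP_F(Nv)$ satisfies \eqref{slopes} with the same $C$ and $\eta$. As $A.C>0$, it follows that $H^2(E)=\Hom(E,\OO(K))^\vee=0$.

Suppose that the general $E\in\PP_F(Nv)$ has a section. Choose a family $\EE$ of such general sheaves over a smooth variety $Y$, with surjective Kodaira--Spencer maps. After shrinking $Y$, there is a section $s$ of $\EE$ which is nonzero on every fibre. For a fibre $E$, let $T\subset E/\OO s$ be the subsheaf made up of the torsion and the Harder--Narasimhan factors of $C$-slope greater than $A.C$. Let $V\subset E$ be the preimage of $T$, and put $Q=E/V$. By generic flatness and the existence of relative Harder--Narasimhan filtrations \cite[Theorem 2.3.2]{HL}, we may shrink $Y$ so that the sheaves $V$ and $Q$ form flat families. Every first order deformation of $E$ then carries $V$ along with it, so
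\begin{equation}\label{zero}
\Ext^1(E,E)\longrightarrow\Ext^1(V,Q)\quad\text{is zero.}
\end{equation}

We first bound $V$ independently of $N$. Let $\rho=\rk(V)$. Since $d_C(T)\geq0$, \eqref{slopes} gives
\[-A.C\leq d_C(V)\leq-\eta\rho.\]
Hence $\rho\leq A.C/\eta$. Each Harder--Narasimhan factor of $V$ has $d_C\leq0$, so all their slopes lie in $[0,A.C]$. Thus the rank and the maximal slope of $\mathcal Hom(V,V(K))$ are bounded independently of $N$. By the Le Potier--Simpson estimate \cite[Theorem 3.3.1]{HL}, so is $\ext^2(V,V)=\hom(V,V(K))$. Moreover $\ch_1^A(V)^2\leq(A.C)^2/C^2$ by the Hodge index theorem. Riemann--Roch gives
\[\chi(V,V)=\rho^2-\ch_1^A(V)^2+2\rho\ch_2^A(V).\]
Setting $q=\ch_2^A(V)-\rho t$, we find a constant $c$, independent of $N$, such that
\begin{equation}\label{self}
\chi(V,V)-\ext^2(V,V)\geq2\rho q-c.
\end{equation}

Next we use \eqref{zero}. The sheaf $Q$ is torsion-free with all slopes at most $A.C$, so $\Ext^2(Q,E)=\Hom(E,Q(K))^\vee=0$ by \eqref{slopes}. Therefore $\Ext^1(E,E)\to\Ext^1(V,E)$ is surjective. By \eqref{zero} the map $\Ext^1(V,E)\to\Ext^1(V,Q)$ vanishes, and so $\ext^1(V,E)\leq\ext^1(V,V)$. We also have $\hom(V,E)\geq\hom(V,V)$. Together with \eqref{RR}, this gives
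\begin{equation}\label{key}
Nrq=\chi(V,E)\geq\chi(V,V)-\ext^2(V,V).
\end{equation}
Combining this with \eqref{self}, we get $(Nr-2\rho)q\geq-c$. Now $rq=\chi(V,v)$ is an integer and $\rho$ is bounded, so $q\geq0$ as soon as $N$ is large.

On the other hand, $V$ satisfies the hypotheses of Lemma \ref{ch2}, by \eqref{slopes} and the definition of $T$. Hence
\[0\leq q\leq\tfrac12A^2-\rho t\leq(1-\rho)t.\]
This forces $\rho=1$, $q=0$ and $\ch_2^A(V)=A^2/2$. The lemma then also applies to $V^{\vee\vee}$, so $\ch_2^A(V^{\vee\vee})\leq\ch_2^A(V)$, and $V$ is a line bundle. But now \eqref{key} reads $0\geq1$. This contradiction shows that $H^0(E)=0$.
\end{proof}

\section{The threshold $\Delta=(k-1)/8$}
We return to the blow-up $\pi\colon X\to\P^2$ at $k$ very general points. The bundles of Section 5 do not have large enough discriminant for Theorem \ref{threshold}(c), so we need a second construction.

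\begin{Prop}\label{second}
Let $k\geq10$ and $r=2n\geq4$. There are an admissible polarization $H$ and a $\mu_H$-stable bundle $V$ of rank $r$ with
\[c_1(V)=E_2-E_3+n\sum_{i\geq10}E_i,\qquad c_1(V).H>0,\qquad\chi(V)=1.\]
\end{Prop}
\begin{proof}
By Dr\'ezet and Le Potier \cite{DLP}, there is a $\mu$-stable bundle $G$ on $\P^2$ of rank $r-2$ with $c_1(G)=0$ and $c_2(G)=r-2$. Put $P=\OO^{\oplus2}\oplus G$, so that $\chi(P)=2$. Choose general subspaces $S_i$ of the fibres $P(p_i)$, of dimension $1$ for $i=2$, of dimension $r-1$ for $i=3$, and of dimension $n$ for $i\geq10$.

Let $V\subset\pi^*P(E_2+\sum_{i\geq10}E_i)$ be the sheaf of sections whose polar part along $E_i$ lies in $S_i$ for $i=2$ and $i\geq10$, and whose value along $E_3$ lies in $S_3$. It is obtained from $\pi^*P$ by elementary modifications along disjoint smooth curves, so it is locally free. The modifications along $E_i$ for $i\neq3$ add copies of $\OO_{E_i}(-1)$, and the one along $E_3$ removes a copy of $\OO_{E_3}$. So $c_1(V)$ is as stated and $\chi(V)=1$.

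Let $H_0=(k+1)L-\sum E_i$ and $H=L+\epsilon H_0$, with $\epsilon>0$ small and rational. Then $H$ is admissible and $\mu_H(V)=\epsilon(k-9)/2>0$. A nonzero proper saturated subsheaf $V'\subset V$ corresponds to a saturated subsheaf $P'\subset P$ of degree $c_1(V').L\leq0$. If this degree is negative, then $\mu_H(V')\leq-1/r+\epsilon\mu^+_{H_0}(V)<0$.

If the degree is zero, then $P'$ is a direct summand of the polystable bundle $P$. So $P'$ is $U\otimes\OO$ or $(U\otimes\OO)\oplus G$ for a subspace $U\subset\C^2$. In the first case the fibres of $P'$ meet $S_i$ trivially for $i=2$ and $i\geq10$, so $\mu_H(V')\leq0$. In the second case let $b\in\{1,2\}$ be the corank of $P'$. The fibre $P'(p_i)$ meets $S_i$ in dimension $n-b$ for $i\geq10$ and in dimension at most $1$ for $i=2$, and $P'(p_3)\not\subset S_3$. Hence
\[\mu_H(V')\leq\epsilon(k-9)\frac{n-b}{2n-b}<\mu_H(V).\]
Thus $V$ is $\mu_H$-stable.
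\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
The $H$-semistable sheaves form a non-empty open substack of $\PP_F(Nv)$, which is irreducible for $N\geq2$. For (a) and (b) it therefore suffices to find a prioritary sheaf of class $Nv$ with no cohomology. Let $\nu=\nu(v)$ and $A=\nu-K/2$.

For (a), note that $-K$ is nef, so $A$ is nef. We have $A^2=\nu^2-K.\nu+K^2/4$, which is positive unless $k=9$ and $c_1(v)$ is a non-negative multiple of $\Gamma$. Outside this case Theorem \ref{vanishing} applies.

In the remaining case we construct a sheaf of class $v$ directly, and then take $N$ copies. Let $r=\rk(v)$ and write $c_1(v)=(ar+b)\Gamma$ with $a\geq0$ and $0\leq b<r$. Put $\alpha=E_1-E_2$, choose a point $x\notin\Gamma$, and set
\[G_0=I_x(a\Gamma),\qquad G_1=\OO(a\Gamma+\alpha)\oplus\OO((a+1)\Gamma-\alpha),\qquad G_2=I_x((a+1)\Gamma).\]
Restricting repeatedly to $\Gamma$ and using \eqref{inj} shows that these sheaves have no sections. They also have $H^2=0$ and $\chi=0$, so they have no cohomology. The summands of $G_i$ have degree $2a+i$ on a general fibre. Take $G_0^{\oplus(r-2b)}\oplus G_1^{\oplus b}$ if $2b\leq r$, and $G_1^{\oplus(r-b)}\oplus G_2^{\oplus(2b-r)}$ otherwise. This sheaf is balanced and has class $v$.

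For (b), \eqref{RR} gives $A^2=2\Delta(v)-\frac{k-1}4>0$. Since $A.L>0$, the Hodge index theorem shows that $A$ is positive on every curve of non-negative square. On a $(-1)$-curve it has degree at least $1/2$. So $A$ is nef and big, and Theorem \ref{vanishing} applies.

For (c), take $H$ and $V$ from Proposition \ref{second} and let $u=\ch(V)$. Choose $D$ as in Proposition \ref{twisting} and set $v=u(D)$. Then $\chi(v)=0$, $c_1(v)$ is ample and $V(D)\in M_H(v)$. By Lemma \ref{obstruction}, every $H$-semistable sheaf of class $Nv$ has a section. Finally,
\[\nu(u)^2=-\frac2{r^2}-\frac{k-9}4,\qquad K.\nu(u)=-\frac{k-9}2,\]
so Riemann--Roch gives
\[\Delta(v)=\Delta(u)=1+\frac{\nu(u)^2-K.\nu(u)}2-\frac1r=\frac{k-1}8-\frac1r-\frac1{r^2}.\qedhere\]
\end{proof}

\end{document}
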